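\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Pe}{\mathbb P^{\mathcal E}}
\newcommand{\Ee}{\mathbb E^{\mathcal E}}
\newcommand{\un}{\mathbf 1}
\newcommand{\Ran}{\mathcal R}
\newcommand{\Loc}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\dI}{\partial\mathcal I}
\newcommand{\G}{\mathcal G}
\newcommand{\Gr}{\mathbb G}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\sW}{\mathsf W}
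\newcommand{\sD}{\mathsf D}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\eps}{\varepsilon}

\title{Strong law and fluctuations for the range\\ of slow random walks on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the number $\Ran_n$ of vertices visited in $n$ steps by a randomly biased walk on a Galton--Watson tree, in the slow regime. It is known that $\Ran_n\sim\lambda n/\log n$ in probability. We prove that this holds almost surely and we determine the fluctuations. At the scale $n/(\log n)^2$ they converge in probability to an explicit functional of the environment. The randomness of the walk only appears at the scale $n\log\log n/(\log n)^3$, where the quenched limit law is $1$-stable. The same results hold for a class of generalized ranges. We also show that the local time at the root has Cauchy fluctuations.
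\end{abstract}

\section{Introduction}

Let $\T$ be a Galton--Watson tree with root $e$, whose offspring number is almost surely finite and has mean larger than one. The generation of $x\in\T$ is $|x|$ and its parent is $x^*$. We write $y<x$ if $y$ is a strict ancestor of $x$, and $y\le x$ if $y<x$ or $y=x$. An extra vertex $e^*\notin\T$ serves as parent of the root. The tree carries a branching random walk $(V(x),x\in\T)$ with $V(e)=0$. The pair $\mathcal E=(\T,V)$ is the environment. Its law is $\Pb$, and $\Pb^*$ is this law conditioned on survival.

Given $\mathcal E$, the edge $(x^*,x)$ receives the conductance $e^{-V(x)}$, and the walk $(X_n)$ crosses the edges adjacent to its position with probabilities proportional to their conductances. We take $X_0=e^*$; starting from $e$ would only shift time by one unit. The quenched law is $\Pe$, and its averages under $\Pb$ and $\Pb^*$ are $\P$ and $\P^*$. The model is due to Lyons and Pemantle \cite{LP}. We work in the boundary case
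\begin{equation}\label{H0}
\Eb\Big[\sum_{|x|=1}e^{-V(x)}\Big]=1,\qquad \Eb\Big[\sum_{|x|=1}V(x)e^{-V(x)}\Big]=0,
\end{equation}
and assume that for some $\delta>0$,
\begin{equation}\label{H1}
\Eb\Big[\Big(\sum_{|x|=1}e^{-V(x)+\delta|V(x)|}\Big)^{1+\delta}\Big]<\infty .
\end{equation}
This condition follows from the moment hypotheses of \cite{HS}, and also from those of \cite{AK}. For the fluctuations we require the displacements to be non-arithmetic:
\begin{equation}\label{H2}
\Pb\big(V(x)\in a\mathbb Z\text{ for all }|x|=1\big)<1\quad\text{for every }a>0 .
\end{equation}
Put $\sigma^2:=\Eb[\sum_{|x|=1}V(x)^2e^{-V(x)}]\in(0,\infty)$. The total conductance $\sum_{|x|=j}e^{-V(x)}$ of generation $j$ tends to $0$ almost surely (see \cite{Shi}), so the walk is recurrent. It is also very slow: $|X_n|$ is of order $(\log n)^2$ \cite{HS} and $\max_{k\le n}|X_k|$ is of order $(\log n)^3$ \cite{FHS}.

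Our subject is the range, that is
\[
\Ran_n:=\sum_{x\in\T}\un_{\{\Loc_x^n\ge1\}},\qquad \Loc_x^n:=\sum_{k=1}^n\un_{\{X_k=x\}} .
\]
For the simple random walk on $\mathbb Z^2$, Dvoretzky and Erd\H os \cite{DE} proved that the range is almost surely equivalent to $\pi n/\log n$, and Le Gall \cite{LG} found its non-Gaussian fluctuations, of order $n/(\log n)^2$. For the slow walk, Andreoletti and Chen \cite{AC} proved that $\Ran_n\log n/n$ converges in $\P^*$-probability to a constant. Their proof relies on a theorem of Hu and Shi \cite{HS}, according to which the local time at the root is of order $n/\log n$ in probability. Heavily visited edges are counted in \cite{AD} and \cite{Chen}. Andreoletti and Kagan \cite{AK} introduce a generalized range, weighted by functions of the local time and of the potential, and obtain the asymptotics of its logarithm. These results all hold in probability, and none goes beyond an asymptotic equivalent.

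We prove the counterparts for the slow walk of the theorems of Dvoretzky--Erd\H os and of Le Gall, together with a finer quenched limit theorem. Section \ref{s11} gives the results for the usual range and the local time at the root. Section \ref{s12} extends them to generalized ranges and explains the method. Section \ref{s13} states the proposition behind the fluctuation results.

\subsection{First results: the usual range and the local time at the root}\label{s11}

\begin{theo}\label{T1}
Assume \eqref{H0} and \eqref{H1}. There is a constant $\lambda\in(0,\infty)$ such that
\[
\lim_{n\to\infty}\frac{\log n}{n}\,\Ran_n=\lambda\qquad\P^*\text{-almost surely.}
\]
\end{theo}

This cannot be reached through a strong law for the local time at the root, because that strong law is false. Indeed, the return times are sums of i.i.d.\ variables under $\Pe$. By a theorem of Chow and Robbins \cite{CR}, a sum of $m$ such variables cannot be almost surely equivalent to a positive multiple of $m\log m$.

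The fluctuations involve the two martingales
\[
D_j:=\sum_{|x|=j}V(x)e^{-V(x)},\qquad
Q_j:=\sum_{|x|=j}V(x)^2e^{-V(x)}-\sigma^2\sum_{|x|<j}e^{-V(x)} .
\]
The derivative martingale $D_j$ converges almost surely to a limit $D$, which is positive on survival \cite{BK,Aid}. By Lemma \ref{Lenv} below, $Q_j$ also has a finite almost sure limit $Q$. On survival, let
\[
\Xi:=\log D+\frac{Q}{2D}.
\]

\begin{theo}\label{T2}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2}. There is a constant $c_0$ such that
\[
\frac{(\log n)^2}{\lambda n}\,\Ran_n-\log n-\log\log n\ \longrightarrow\ \Xi+c_0\qquad\text{in $\P^*$-probability.}
\]
The variable $\Xi$ is not $\Pb^*$-almost surely constant.
\end{theo}

The fluctuations thus have the same size as in the plane, but they are entirely due to the environment. The next theorem finds the scale at which two independent walks in the same environment differ. Let $\bZ$ be the spectrally positive $1$-stable variable with $E[e^{-\theta\bZ}]=e^{\theta\log\theta}$ for $\theta>0$.

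\begin{theo}\label{T3}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2}. There are functions $a_n$ of the environment such that, for every bounded continuous $F$,
\[
\Ee\Big[F\Big(\frac{(\log n)^3}{\lambda\, n\log\log n}\,(\Ran_n-a_n)\Big)\Big]\longrightarrow E[F(\bZ)]\qquad\text{in $\Pb^*$-probability.}
\]
\end{theo}

The centering $a_n$ is given after \eqref{final}. For the local time at the root, the walk and the environment contribute at the same scale. This gives the fluctuations in the theorem of Hu and Shi.

\begin{theo}\label{T4}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2}. Under $\P^*$,
\[
\frac{4D(\log n)^2}{\sigma^2n}\,\Loc_{e^*}^n-\log n-\log\log n-\Xi-c_0
\]
converges in law to the Cauchy distribution with characteristic function $e^{-\pi|t|}$.
\end{theo}

\subsection{A general result and the main idea}\label{s12}

Let $g:\{0,1,\dots\}\to[0,\infty)$ be non-decreasing and not identically zero, with
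\begin{equation}\label{Hg}
g(0)=0,\qquad g(k)-g(k-1)=O(k^{-\beta})\ \text{ for some }\beta>0 .
\end{equation}
Set $\Ran_n(g):=\sum_{x\in\T}g(\Loc_x^n)$. This is the generalized range of \cite{AK} for a weight which depends neither on $n$ nor on the potential; we do not treat weights which do. Examples are $g(k)=\un_{\{k\ge k_0\}}$ with $k_0\ge1$, and $g(k)=k^\alpha$ with $0<\alpha<1$.

The constants are expressed through a Markov chain. Let $(S_j)$ be the centered random walk with $S_0=0$ and $\E[F(S_1)]=\Eb[\sum_{|x|=1}e^{-V(x)}F(V(x))]$. Write $\Gamma_k$ for an independent Gamma variable of shape $k$ and scale $1$, and $\Poi(\mu)$ for a variable which, given $\mu$, is Poisson with mean $\mu$. Let $(Y_j)$ be the chain on $\{1,2,\dots\}$ with kernel
\[
P\varphi(k):=\E\big[\varphi\big(1+\Poi(e^{-S_1}\Gamma_{k+1})\big)\big].
\]
Define
\[
f_1:=P\log-\log,\qquad f_2:=P\log^2-\log^2-\sigma^2,\qquad
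f_g(k):=\frac1k\,\E\Big[g\Big(k+\Poi\big(\Gamma_k\textstyle\sum_{|x|=1}e^{-V(x)}\big)\Big)\Big].
\]
By Lemmas \ref{Lstep} and \ref{Lkill}, $f_1$ is positive, $Y$ is recurrent, and its invariant measure $\varpi$ integrates these three functions. Put
\[
\rho:=\frac{\varpi(f_g)}{\varpi(f_1)}>0,\qquad \kappa:=\frac{\varpi(f_2)}{\varpi(f_1)},\qquad
\lambda_g:=\frac{\sigma^2\rho}{4},\qquad c_0:=\frac\kappa2+\log\frac4{\sigma^2}.
\]

\begin{theo}\label{T5}
For every such $g$, Theorems \ref{T1}, \ref{T2} and \ref{T3} hold with $\Ran_n(g)$ and $\lambda_g$ in place of $\Ran_n$ and $\lambda$. The limit $\Xi+c_0$ does not depend on $g$.
\end{theo}

Here is the idea, informally. Let $T^m$ be the $m$-th return time to $e^*$, and let $N_x^m$ be the number of jumps from $x^*$ to $x$ before $T^m$. These numbers form a multitype Galton--Watson tree, and $T^m=2\sum_xN_x^m$. Along this tree, the compensator of $\sum_x N_x^m\log^2(m/N_x^m)$ is, up to small terms, a linear combination of the elapsed time and of the range. This leads to
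\[
\frac{2\log m-\kappa}{\rho}\,\Ran_{T^m}(g)-\frac{\sigma^2}2T^m\approx mQ .
\]
Both terms on the left have $1$-stable fluctuations of order $m$. These cancel, which is why the range at a fixed time is more concentrated than the local time at the root.

The branching structure of edge local times goes back to \cite{KKS}. On trees, the chain $Y$ and the regeneration at the edges with $N_x^m=1$ come from A\"id\'ekon and de Raph\'elis \cite{AdR}. A similar critical branching Markov chain is analysed at first order, for planar maps, in \cite{ADH}. The way $1$-stable laws arise from the tail of $D$ is taken from \cite{MP,BIM}. Our proofs do not use the results of \cite{AC} or \cite{HS}.

\subsection{The key proposition}\label{s13}

Fix $1<p\le\min(3/2,1+\delta)$ and $0<\gamma\le\min(\delta,1/3)$ such that $\eps_0:=p(1-\gamma)-1>0$. Decreasing $\beta$ if necessary, we assume that $\beta\le\gamma/3$. The following quantities depend on $n$:
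\[
L:=\log n,\qquad h:=\log L,\qquad b:=\log h,\qquad r:=L-\frac{30}\beta h,\qquad s:=\frac{\sigma^2n}{4L^2},\qquad d:=\Big\lfloor\frac{s\sqrt h}{L}\Big\rfloor .
\]
Let $\I:=\{x:V(y)\le r\text{ for all }y\le x\}$ and $\dI:=\{x:x^*\in\I,\ V(x)>r\}$. These sets are finite by Lemma \ref{Lenv}. For $m>0$, write $\mu_x:=me^{-V(x)}$ and
\[
\Phi_1(m):=\sum_{x\in\dI}\mu_x\log\frac s{\mu_x},\qquad
\Phi_2(m):=\sum_{x\in\dI}\mu_x\log^2\frac s{\mu_x}-\sigma^2\sum_{x\in\I}\mu_x .
\]
Put $\chi:=(2\log s-\kappa)\Phi_1-\Phi_2$. We check in Section \ref{s23} that, with $\Pb^*$-probability tending to one, the equation $\chi(m)=\sigma^2n/2$ has a unique root in $[n/L^2,n]$. Let $m_0$ be its integer part, and $m_0:=\lfloor n/L\rfloor$ if there is no such root. Consider the grid
\[
\Gr:=\{m_0+id:\ i\in\mathbb Z,\ |i|d\le bs\}.
\]
The symbols $o_P$ and $O_P$ denote estimates in probability.

\begin{prop}\label{P1}
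Assume \eqref{H0}--\eqref{Hg}. There are random variables $Z_n$, and functions $B_n=o_P(s)$ of the environment, with the following properties under $\P^*$.
\begin{enumerate}
\item[(i)] For bounded continuous $F$, $\Ee[F(Z_n)]\to E[F(\bZ+c_D)]$ in probability, where $c_D$ is the constant in \eqref{Psi}.
\item[(ii)] For each fixed $z\in\mathbb R$ and $m=m_0+d\lfloor zs/d\rfloor$, we have $\Ran_{T^m}(g)=\rho\,(\Phi_1(m)+sZ_n)+o_P(s)$.
\item[(iii)] $\displaystyle\max_{m\in\Gr}\Big|\frac{2\log s-\kappa}\rho\big(\Ran_{T^m}(g)-B_n\big)-\frac{\sigma^2}2T^m-\Phi_2(m)\Big|=o_P(sh)$.
\item[(iv)] $\displaystyle\max_{m\in\Gr}\big(\Ran_{T^{m+d}}(g)-\Ran_{T^m}(g)\big)=o_P(sh/L)$.
\end{enumerate}
\end{prop}

Section \ref{s2} contains preliminaries, the proof of the strong law, and the deduction of the fluctuation theorems from Proposition \ref{P1}. The proposition is proved in Section \ref{s3}. Section \ref{s4} collects the estimates on $S$ and $Y$. It relies only on the many-to-one formulas at the start of Section \ref{s21} and can be read right after them. The letters $c$ and $C$ denote positive constants which may change from line to line.

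\section{Proof of the theorems}\label{s2}

\subsection{Preliminary material}\label{s21}

Let $x_i$ be the ancestor of $x$ in generation $i$. The many-to-one formula \cite{Shi} reads
\[
\Eb\Big[\sum_{|x|=j}e^{-V(x)}F(V(x_0),\dots,V(x_j))\Big]=\E[F(S_0,\dots,S_j)],
\]
and $\E[e^{\gamma|S_1|}]<\infty$ by \eqref{H1}.

We construct the walk from i.i.d.\ data $\xi_x$ attached to the Ulam--Harris labels. The datum $\xi_x$ consists of the displacements of the children of $x$, and of the sequence of directions taken at the successive departures from $x$. Then $N_e^m=m$. For a child $y$ of $x$, $N_y^m$ counts the departures towards $y$ before the $N_x^m$-th departure towards $x^*$. In particular $N_x^m$ is a function of $(\xi_z)_{z<x}$. We drop the index $m$ when no confusion can arise.

Given $N_x=k$ and the displacements, the counts of the children are negative multinomial. They are thus distributed as conditionally independent variables $\Poi(\Gamma_ke^{V(x)-V(y)})$, with a common $\Gamma_k$. We call $N_x$ the type of $x$, and we agree that $k\varphi(k)=0$ when $k=0$. Size-biasing the Poisson and Gamma variables shows that
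\[
\Delta_x(\varphi):=\sum_{y^*=x}N_y\varphi(N_y)-N_x\,P\varphi(N_x)
\]
is centered given $(\xi_z)_{z<x}$. By induction, if $Y_0=k$ under $\P_k$,
\begin{equation}\label{mto}
\E\Big[\sum_{|x|=j}N_x^k\,F(N^k_{x_0},\dots,N^k_{x_j})\Big]=k\,\E_k[F(Y_0,\dots,Y_j)].
\end{equation}
The local time of $x$ at time $T^m$ is $\Loc_x=N_x+\sum_{y^*=x}N_y$. Hence $\Delta_x^g:=g(\Loc_x)-N_xf_g(N_x)$ is also centered. All this applies as well to the counts $N^{m'}-N^m$ of a block of consecutive excursions. Since finitely many types are non-zero, for each vertex $z$ we have the telescoping identity
\begin{equation}\label{tele}
\sum_{x\ge z}N_x\,(\varphi-P\varphi)(N_x)=N_z\varphi(N_z)+\sum_{x\ge z}\Delta_x(\varphi).
\end{equation}

Call a random finite set $J$ \emph{predictable} if $\{x\in J\}$ is determined by $(\xi_z)_{z<x}$ for every $x$. Enumerate the labels so that ancestors come first. A sum over $J$ of centered terms $\Delta_x$ is then the limit of a martingale. The inequality of von Bahr and Esseen \cite{vBE} and Fatou's lemma give
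\begin{equation}\label{vbe}
\E\Big|\sum_{x\in J}\Delta_x\Big|^p\le2\,\E\sum_{x\in J}|\Delta_x|^p .
\end{equation}

For $M\ge2$, let $\tau_M:=\inf\{j\ge0:Y_j>M\}$ and
\[
G_Mf(k):=\E_k\sum_{j<\tau_M}f(Y_j),\qquad \ell_M(k):=1+\Big|\log\frac Mk\Big|,\qquad \|\varphi\|_M:=\sup_{k\ge1}|\varphi(k)|e^{-\gamma|\log(M/k)|}.
\]
The function $\varphi=G_Mf$ solves $\varphi-P\varphi=f$ on $[1,M]$ and vanishes above $M$. A \emph{forest of mass $\mu$} is a family of independent multitype trees as above, whose root types have sum $\mu$. In a forest, $\cT_M$ is the set of vertices whose ancestral line, the vertex included, has all its types in $[1,M]$.

\begin{lemm}\label{Lmart}
For $1\le k\le M$,
\begin{equation}\label{onevertex}
\E\big[|\Delta_x(\varphi)|^p\,\big|\,N_x=k\big]\le C\|\varphi\|_M^p\,M^{p-1}\,k\,(k/M)^{\eps_0}.
\end{equation}
In a forest of mass $\mu$, some type exceeds $M$ with probability at most $\mu/M$, and
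\[
\E\Big|\sum_{x\in\cT_M}\Delta_x(\varphi)\Big|^p\le C\|\varphi\|_M^p\,\mu M^{p-1},\qquad
\E\Big|\sum_{x\in\cT_M}\Delta^g_x\Big|^p\le C\mu M^{p(1-\beta)-1}.
\]
\end{lemm}

\begin{proof}
Independent non-negative variables satisfy $\E(\sum\zeta_i)^p\le\sum\E\zeta_i^p+(\sum\E\zeta_i)^p$. Moreover, $\E[\Poi(t)^a]$ is at most $t^a$ for $0<a\le1$, and at most $t+t^a$ for $1\le a\le2$. Apply these facts given $\Gamma_k$ and the displacements, and then use \eqref{H1}. For $q=1\pm\gamma$ we have $1<pq\le2$, and we obtain
\begin{equation}\label{children}
\E\Big[\Big(\sum_{y^*=x}(N_y)^q\Big)^p\,\Big|\,N_x=k\Big]\le Ck^{pq}.
\end{equation}
For $k\le M$ and $i\ge1$, $|\varphi(i)|\le\|\varphi\|_M(M/k)^\gamma\big((i/k)^\gamma+(k/i)^\gamma\big)$. This proves \eqref{onevertex}. It also follows from \eqref{children} that $\E[(\Loc_x)^p\,|\,N_x=k]\le Ck^p$, so that $\E[|\Delta_x^g|^p\,|\,N_x=k]\le Ck^{p(1-\beta)}$. The two moment bounds now follow from \eqref{vbe}, \eqref{mto} and Lemma \ref{Lkill}(a). Finally, by \eqref{mto}, the vertices where the type first exceeds $M$ have expected total type at most $\mu$.
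\end{proof}

We turn to the environment. Let
\[
\sW:=\sum_{x\in\dI}e^{-V(x)},\qquad \sD:=\sum_{x\in\dI}V(x)e^{-V(x)},\qquad \sQ:=\sum_{x\in\dI}V(x)^2e^{-V(x)}-\sigma^2\sum_{x\in\I}e^{-V(x)} .
\]
Let $\G$ be the $\sigma$-field generated by the environment on $\I\cup\dI$, and $\G'$ the one generated by $(\xi_x)_{x\in\I}$. Given $\G'$, the types outside $\I$ form a forest with roots in $\dI$.

\begin{lemm}\label{Lenv}
Almost surely, $\sum_xe^{-(1+\eps)V(x)}<\infty$ for all $\eps>0$, $Q_j$ has a finite limit $Q$, and $(\sD,\sQ)\to(D,Q)$ as $n\to\infty$. Moreover, $\Eb[\sW;\min_\I V\ge-B]\le C_B/L$ for each $B>0$, and $L\sW\to D$ in probability.
\end{lemm}

\begin{proof}
The maximal inequality for $\sum_{|x|=j}e^{-V(x)}$ gives $\Pb(\inf V<-B)\le e^{-B}$. We may therefore restrict all sums to $\T_B:=\{x:V(y)\ge-B\text{ for all }y\le x\}$. By the many-to-one formula and Lemma \ref{Lkill}(a), $\Eb\sum_{x\in\T_B}e^{-(1+\eps)V(x)}<\infty$. This is the first claim.

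Let $q_x:=\sum_{y^*=x}V(y)^2e^{-V(y)}-(V(x)^2+\sigma^2)e^{-V(x)}$. Then $Q_j=\sum_{|x|<j}q_x$ and $\sQ=\sum_{x\in\I}q_x$. The term $q_x$ is centered, with conditional $p$-th moment at most $Ce^{-pV(x)}(1+V(x)^2)^p$. Hence $\Eb\sum_{x\in\T_B}|q_x|^p<\infty$. By \eqref{vbe}, the sums of $q_x$ over any sequence of predictable sets increasing to $\T_B$ form a martingale bounded in $L^p$. By \eqref{vbe} again, its limit does not depend on the sequence. So $Q_j$ and $\sQ$ have the same almost sure limit. The same argument applies to $D_j$ and $\sD$.

The overshoots of $S$ have bounded moments by Lemma \ref{Lkill}(a). By optional stopping, $S$ therefore leaves $[-B,r]$ from above with probability at most $C_B/r$. This is the bound on $\sW$. The Cauchy--Schwarz inequality then gives $\Eb[\sD-r\sW;\min_\I V\ge-B]\le C_Br^{-1/2}$. Since $\sD-r\sW\ge0$, the last claim follows.
\end{proof}

On $\I\cup\dI$ the types are close to their quenched means. To quantify this, put
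\[
\Err(m):=\sum_{x\in\I\cup\dI}\Big((1+V(x)^2)\,\big|N_x^m-me^{-V(x)}\big|+(N_x^m)^{1-\beta}\Big).
\]

\begin{lemm}\label{Linner}
For large $n$ there is $\Omega_n\in\G$ with $\Pb(\Omega_n^c)\le L^{-2}$, on which $\Pe(\Err(m)>nL^{-10})\le L^{-10}$ for every $1\le m\le n$. On $\{\Err(m)\le nL^{-10}\}$, for $1\le a\le n$ and $i\in\{0,1,2\}$,
\begin{equation}\label{line}
\sum_{x\in\dI}N_x^m\log^i\frac a{N_x^m}=\sum_{x\in\dI}\mu_x\log^i\frac a{\mu_x}+O(nL^{-8}).
\end{equation}
\end{lemm}

\begin{proof}
Let $H_x:=\sum_{y\le x}e^{V(y)-V(x)}$. One excursion reaches $x$ with probability $e^{-V(x)}/H_x$. If it does, it jumps from $x^*$ to $x$ a geometric number of times, with mean $H_x$. So $N_x^m$ has quenched mean $\mu_x$ and quenched variance at most $2\mu_xH_x$. It follows that $\Ee|N_x^m-\mu_x|\le2\mu_x\min(1,(H_x/\mu_x)^{1/2})\le2\mu_x^{1-\beta}H_x^\beta$. Together with Jensen's inequality, this gives
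\[
\Ee[\Err(m)]\le3n\Sigma,\qquad \Sigma:=\sum_{x\in\I\cup\dI}(1+V(x)^2)\,e^{-V(x)}\big(H_xe^{V(x)}/n\big)^\beta .
\]
In this sum $H_xe^{V(x)}\le(|x|+1)e^{\max(r,V(x))}$, and $(e^r/n)^\beta=L^{-30}$. Let $\tau$ be the exit time of $S$ from $[-L,r]$, so that $\E[\tau^2]\le CL^4$. For $1\le j\le\tau$ we have $(1+S_j^2)e^{\beta(S_j-r)^+}\le CL^2e^{\gamma|S_j-S_{j-1}|}$. The many-to-one formula gives
\[
\Eb[\Sigma;\inf V\ge-L]\le CL^{-28}\,\E[(\tau+1)^2]\le CL^{-24}.
\]
We may thus take $\Omega_n:=\{\Sigma\le L^{-21}\}$.

For \eqref{line}, note that on the given event $N_x^m$ is an integer in $[0,2n]$ for each $x\in\dI$. The corresponding terms then differ by at most $CL^2(1+V(x)^2)|N_x^m-\mu_x|$. This is immediate if $N_x^m=0$, and follows from the mean value theorem otherwise.
\end{proof}

Finally, we use Theorem 2.2 of Buraczewski, Iksanov and Mallein \cite{BIM}, whose hypotheses follow from \eqref{H0}--\eqref{H2}. It states that $\Eb[D;D\le t]-\log t$ has a finite limit as $t\to\infty$. Let $\Psi(z):=1-\Eb[e^{-zD}]$. With $q(y):=(1-e^{-y})/y$, we have $\Psi(z)/z=\int_0^\infty\Eb[D;D\le y/z]\,|q'(y)|\,dy$. By dominated convergence, there is a constant $c_D$ such that
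\begin{equation}\label{Psi}
\Psi(z)=z\big(\log(1/z)+c_D+o(1)\big),\qquad z\to0 .
\end{equation}
We also recall that convergence of Laplace transforms on $(0,\infty)$ to that of a real random variable implies convergence in law \cite{MRS}.

\subsection{Proof of the strong law}\label{s22}

We prove Theorem \ref{T1} for $\Ran_n(g)$. In this section $n$ runs over the powers of $2$, so that $\sum_nL^{-a}<\infty$ for $a>1$. Let $M:=nL^{-12/\gamma}$, and let $N_x(t)$ be the number of jumps from $x^*$ to $x$ up to time $t$.

\medskip\noindent\emph{Step 1: the heaviest edges carry little time.} We claim that
\begin{equation}\label{heavy}
\Theta:=\sum_xN_x(n)\un_{\{N_x(n)>M\}}=o(n)\qquad\P^*\text{-almost surely.}
\end{equation}
Let $m:=\lfloor nL^{-2/3}\rfloor$. By Lemma \ref{Linner}, $\Err(m)\le nL^{-10}$ eventually. Since $\sigma^2\sum_\I e^{-V(x)}\ge r\sD-\sQ$, Lemma \ref{Lenv} shows that eventually $T^m\ge2\sum_\I N_x^m\ge n$. We may therefore replace $N_x(n)$ by $N_x^m$ in \eqref{heavy}.

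Put $\eps:=\gamma/24$, so that $(n/M)^\eps=L^{1/2}$. We have $N_x^m\un_{\{N_x^m>M\}}\le2|N_x^m-\mu_x|+\mu_x(2\mu_x/M)^\eps$. Hence the contribution of $\I$ is at most
\[
2\,\Err(m)+CmL^{1/2}\sum_xe^{-(1+\eps)V(x)}=o(n).
\]
Outside $\I$ we have a forest whose mass $\mu$ satisfies $\E[\mu\,|\,\G]=m\sW$. Given $\G'$, one of its types exceeds $n$ with probability at most $\mu/n$. By \eqref{mto} and Lemma \ref{Lkill}(a), the sum $\sum_{\cT_n}N_x(N_x/M)^\eps$ has conditional mean at most $C\mu L^{1/2}$. So the probability that $\min_\I V\ge-B$ and that this forest contributes more than $nL^{-1/12}$ is at most
\[
CL^{7/12}\,\frac mn\,\Eb[\sW;\textstyle\min_\I V\ge-B]\le C_BL^{-13/12}.
\]
This is summable for every $B$, which proves \eqref{heavy}.

\medskip\noindent\emph{Step 2: a test function.} Let $f:=f_g-2\lambda_g/\log M$ and $\varphi:=G_Mf$. With $w(k):=\log^2(M/k)$ we have $w-Pw=2(\log M)f_1-\sigma^2-f_2$, so
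\[
f=(f_g-\rho f_1)+\frac\rho{2\log M}\,(w-Pw+f_2).
\]
For $k\le M$, $G_M(w-Pw)(k)=w(k)-\E_k[w(Y_{\tau_M})]$. Lemmas \ref{Lkill}(a) and \ref{Lpoisson}(a) therefore give $|\varphi|\le C\ell_M^2/L$ on $[1,M]$. Hence $|\varphi(k)|\le CL^{-1}(M/k)^\gamma$ for all $k$, and $\|\varphi\|_n\le CL^{-12}$. Since $\E_k[Y_1^{-\gamma}]\le Ck^{-\gamma}$ by \eqref{step},
\begin{equation}\label{defect}
|f-(\varphi-P\varphi)|\le CL^{-1}\un_{(M,\infty)} .
\end{equation}

\medskip\noindent\emph{Step 3: two a priori bounds.} Almost surely, for large $n$,
\begin{equation}\label{apriori}
N_x^n=0\ \text{ if }|x|\ge L^4,\qquad\text{and}\qquad \max_x\sum_{z^*=x}(N_z^n)^{1-\gamma}\le(nL^2)^{1-\gamma}.
\end{equation}
Indeed, some type exceeds $nL^2$ with probability at most $L^{-2}$. Outside this event, the first bound fails with probability at most $n\P_n(\tau_{nL^2}\ge L^4)\le Cne^{-cL^2}$, by Lemma \ref{Lkill}(b) and the Markov property. The second fails with probability at most $C\,\E\sum_{\cT_{nL^2}}(N^n_x/(nL^2))^{1+\eps_0}\le CL^{-2}$, by \eqref{children} and Lemma \ref{Lkill}(a).

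\medskip\noindent\emph{Step 4: times inside an excursion.} Let $t=T_y^k$ be the time of the $k$-th jump from $y$ to $y^*$. Call $\{x:x<y\}$ the spine. Let $\mathcal H$ be the set of vertices off the spine whose parent is on the spine, with $\mathcal H=\{e\}$ if $y=e$. The counts $N_x(t)$ on the spine and on $\mathcal H$ are functions of $(\xi_x)_{x<y}$. At time $t$, every visit to a subtree rooted in $\mathcal H$ is complete. Given $(\xi_x)_{x<y}$, the counts off the spine thus form a forest.

Suppose that $t\le n$ and that \eqref{apriori} holds. We have $t=2\sum_xN_x(t)-|y|$. The spine and the term $|y|$ contribute $O(L^4(n^{1-\beta}+M)+\Theta/L)$ to $\Ran_t(g)-\lambda_gt/\log M$. The other vertices contribute $\sum(N_xf(N_x)+\Delta_x^g)$. Moreover
\[
\sum_{z\in\mathcal H}N_z|\varphi(N_z)|\le CL^4(nL^2)^{1-\gamma}M^\gamma\le CnL^{-6}.
\]
From \eqref{tele} and \eqref{defect} we get
\begin{equation}\label{att}
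\Big|\Ran_t(g)-\frac{\lambda_gt}{\log M}\Big|\le\Big|\sum_{x\text{ off the spine}}\big(\Delta_x(\varphi)+\Delta_x^g\big)\Big|+\frac{C\Theta}L+\frac{Cn}{L^6}.
\end{equation}

Call $t=T_y^k$ bad if $|y|\le L^4$, $t\le n$, and the sum in \eqref{att} exceeds $n/L^2$ in absolute value. If $t\le n$, then $t\le T^n$ and the forest has mass at most $n$; these two events are determined by $(\xi_x)_{x<y}$. In addition, all the types of the forest are then at most $n$. Lemma \ref{Lmart} at level $n$ gives
\[
\P(T_y^k\text{ is bad})\le CL^{-10}\,\P(T_y^k\le T^n).
\]
Now $\sum_k\un_{\{T_y^k\le T^n\}}=N_y^n$, and each generation has expected total type $n$. So the expected number of bad times is at most $CnL^{-6}$. Almost surely, for large $n$, there are at most $n/L$ bad times.

By \eqref{apriori}, any $\lfloor3n/L\rfloor$ consecutive steps before time $n$ include more than $n/L$ jumps towards $e^*$. One of them occurs at a time which is not bad. At that time the right-hand side of \eqref{att} is $o(n/L)$, by \eqref{heavy}. Since $t\mapsto\Ran_t(g)$ is non-decreasing, $\Ran_t(g)=\lambda_gt/L+o(n/L)$ uniformly in $t\in[n/4,n/2]$. These intervals cover all large integers. \hfill$\square$

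\subsection{Proofs of the fluctuation theorems}\label{s23}

We admit Proposition \ref{P1}, and prove Theorems \ref{T2} and \ref{T3} for $\Ran_n(g)$, as well as Theorem \ref{T4}. Together with Section \ref{s22}, this proves Theorem \ref{T5}. We work under $\P^*$.

\medskip\noindent\emph{The centering.} This paragraph uses only Lemma \ref{Lenv}. With $u:=\log(s/m)$,
\[
\Phi_1(m)=m(\sD+u\sW),\qquad \Phi_2(m)=m(\sQ+2u\sD+u^2\sW).
\]
On $[n/L^2,n]$ we have $u=O(h)$, and $\sW=O_P(1/L)$. Uniformly on this interval, $\Phi_1'=D+o_P(1)$ and $\Phi_2'=2u\sD+O_P(1)$. Both $\chi(m)/m$ and $\chi'(m)$ are therefore $2LD(1+o_P(1))$. So the root defining $m_0$ exists and is unique with probability tending to one, and
\begin{equation}\label{m0}
m_0=\frac{sL}D(1+o_P(1)),\qquad m_0\sW=s(1+o_P(1)),\qquad \chi(m_0)=\frac{\sigma^2n}2+O_P(L).
\end{equation}
For $|m-m_0|\le bs$ we have $u=-h+O_P(1)$, hence $\Phi_2'(m)=-2hD(1+o_P(1))$. Finally, $\Phi_2/\Phi_1=2u+Q/D+o_P(1)$, which gives
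\begin{equation}\label{Phi1}
\Phi_1(m_0)=\frac{\sigma^2n/4}{\log m_0-\frac\kappa2-\frac Q{2D}+o_P(1)}=s\big(L+h+\Xi+c_0+o_P(1)\big).
\end{equation}

\medskip\noindent\emph{The number of excursions.} For fixed $z$ and $m=m_0+d\lfloor zs/d\rfloor$, properties (ii) and (iii) give
\[
\frac{\sigma^2}2(T^m-n)=2Ls\big(Dz+Z_n+o_P(1)\big).
\]
The sequence $Z_n/D$ is tight, $T^m$ increases with $m$, and $\Loc^n_{e^*}=\max\{m:T^m\le n\}$. Letting $z$ run over a fine finite net of a large interval, we obtain
\begin{equation}\label{loc}
\Loc_{e^*}^n=m_0-sZ_n/D+o_P(s).
\end{equation}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
With probability tending to one, there are points $m_*$ and $m_*+d$ of $\Gr$ with $T^{m_*}\le n<T^{m_*+d}$. By \eqref{loc}, $m_*=m_0-sZ_n/D+o_P(s)$. By (iv), $\Ran_n(g)=\Ran_{T^{m_*}}(g)+o_P(sh/L)$. By (iv), and (iii) at these two points, $T^{m_*}=n+o_P(sh)$. Subtracting the last relation in \eqref{m0} from (iii) at $m_*$, we get
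\[
(2\log s-\kappa)\Big(\frac{\Ran_n(g)-B_n}\rho-\Phi_1(m_0)\Big)=\Phi_2(m_*)-\Phi_2(m_0)+o_P(sh)=2sh\,(Z_n+o_P(1)).
\]
Therefore
\begin{equation}\label{final}
\Ran_n(g)=\rho\,\Phi_1(m_0)+B_n+\frac{\rho sh}L\big(Z_n+o_P(1)\big),\qquad\text{where }\rho s=\frac{\lambda_gn}{L^2}.
\end{equation}
Theorem \ref{T3} follows from (i), with $a_n:=\rho\Phi_1(m_0)+B_n+c_D\rho sh/L$. The convergence in Theorem \ref{T2} follows from \eqref{Phi1} and $B_n=o_P(s)$.

Suppose now that $\Xi$ is constant on survival. Let $D^{(x)}$ and $Q^{(x)}$ be the limits associated with the subtree rooted at $x$, and put $\alpha_x:=e^{-V(x)}D^{(x)}$. Splitting at the first generation,
\[
D=\sum_{|x|=1}\alpha_x,\qquad Q=\sum_{|x|=1}e^{-V(x)}\big(Q^{(x)}+2V(x)D^{(x)}\big)-\sigma^2 .
\]
Insert $Q=2D(\Xi-\log D)$, for the whole tree and for each surviving subtree. On survival, this yields
\[
2\Big(\sum_{|x|=1}\alpha_x\Big)\log\Big(\sum_{|x|=1}\alpha_x\Big)-2\sum_{|x|=1}\alpha_x\log\alpha_x=\sigma^2-\sum_{|x|=1,\ \alpha_x=0}e^{-V(x)}Q^{(x)} .
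\]
With positive probability at least two subtrees survive. The left-hand side is then strictly increasing in each positive $\alpha_x$. So $D^{(x)}$ is determined by the first generation and the other subtrees. By independence, $D$ is constant under $\Pb^*$, which contradicts \eqref{Psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\tilde Z_n:=(D-\sD)/\sW-\log\sW$. We have $D=\sum_{x\in\dI}e^{-V(x)}D^{(x)}$, and under $\Pb(\cdot\,|\,\G)$ the $D^{(x)}$ are independent copies of $D$. On $\{\sW\ge L^{-2}\}$, the ratios $e^{-V(x)}/\sW$, $x\in\dI$, tend to $0$ uniformly. There \eqref{Psi} gives, for $\theta>0$,
\[
\Eb[e^{-\theta\tilde Z_n}\,|\,\G]=e^{\theta(\sD/\sW+\log\sW)}\prod_{x\in\dI}\Big(1-\Psi\big(\theta e^{-V(x)}/\sW\big)\Big)\longrightarrow e^{\theta\log\theta-c_D\theta}.
\]
The event $\{\sW\ge L^{-2}\}$ differs from survival by an event of vanishing probability. So $\tilde Z_n\to\bZ+c_D$ in law under $\Pb^*$. By \eqref{m0}, $\log(s/m_0)=\log\sW+o_P(1)$, and hence $m_0D=\Phi_1(m_0)+s(\tilde Z_n+o_P(1))$. With \eqref{Phi1} and \eqref{loc}, we get
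\[
\frac Ds\,\Loc_{e^*}^n-L-h-\Xi-c_0=\tilde Z_n-Z_n+o_P(1).
\]
The variable $\tilde Z_n$ depends only on the environment. By (i), the right-hand side therefore converges in law to the difference of two independent copies of $\bZ$. Its characteristic function is $|E[e^{it\bZ}]|^2=e^{-\pi|t|}$.
\end{proof}

\section{Proof of Proposition \ref{P1}}\label{s3}

We first find the tail behaviour of the contribution of one excursion. We then control the martingale terms along the grid, prove the stable limit (i), and deduce (ii)--(iv) from \eqref{tele}.

\subsection{Preliminary: a single excursion}

Let $\A^k:=\sum_xN_x^kf_1(N_x^k)\ge0$ and $\Psi_t(k):=1-\E[e^{-t\A^k}]$.

\begin{lemm}\label{Ltail}
As $t\to0$, $\Psi_t(1)=t\,(\log(1/t)+c_D+o(1))$.
\end{lemm}

\begin{proof}
We first check that $\A^n/n\to D$ in $\P$-probability. Take $m=n$ and $\varphi=\log(n/\cdot)$, so that $\varphi-P\varphi=f_1$. By \eqref{tele} and Lemma \ref{Linner},
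\[
\A^n=n\sD+\sum_{x\notin\I}\Delta_x(\varphi)+o_P(n).
\]
The forest outside $\I$ has mass $n\sW+o_P(n)=o_P(n)$, and $\|\varphi\|_n\le C$. By Lemma \ref{Lmart} the last sum is $o_P(n)$, as required.

Now fix $\eta\in(0,1/2)$, and put $M:=\eta/t$ and $\tau:=\tau_M$. Let $\partial\cT_M$ be the set of vertices where the type first exceeds $M$, and set
\[
U:=t\sum_{x\in\cT_M}N_x^1f_1(N_x^1)+\sum_{x\in\partial\cT_M}\Psi_t(N_x^1).
\]
Given $(\xi_x)_{x\in\cT_M}$, the mean of $1-e^{-t\A^1}$ lies between $1-e^{-U}$ and $U$. Hence $|\Psi_t(1)-\E U|\le\E[U^p]$. Define
\[
\varphi(k):=t\,G_Mf_1(k)+\E_k\big[\Psi_t(Y_\tau)/Y_\tau\big].
\]
Then $\varphi-P\varphi=tf_1$ on $[1,M]$, and $k\varphi(k)=\Psi_t(k)$ for $k>M$. Telescoping gives $U=\varphi(1)+\sum_{\cT_M}\Delta_x(\varphi)$, and $\E U=\varphi(1)$ by \eqref{mto}.

For $k\le1/t$, distinguishing whether some type exceeds $1/t$ gives $\Psi_t(k)\le tk\,G_{1/t}f_1(k)+tk$. By Lemma \ref{Lpoisson}(a), it follows that $\Psi_t(k)\le Ctk\log(1/\eta)$ for all $k>M$, and that $|\varphi|\le Ct\log(1/\eta)\,\ell_M$. Lemma \ref{Lmart} now gives
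\[
\E[U^p]\le Ct^p\log^p(1/\eta)\,M^{p-1}=Ct\,\eta^{p-1}\log^p(1/\eta).
\]

Since $G_Mf_1(1)=\E_1[\log Y_\tau]$,
\[
\frac{\varphi(1)}t-\log\frac1t=\E_1\Big[\log(tY_\tau)+\frac{\Psi_t(Y_\tau)}{tY_\tau}\Big].
\]
By the first paragraph, $\sup_{k>M}|\Psi_t(k)-\Psi(tk)|/(tk)\to0$ as $t\to0$. By \eqref{Psi}, for each $\eps>0$ we have $|\log z+\Psi(z)/z-c_D|\le\eps+C_\eps z^\gamma$ for all $z>0$. Also $\E_1[(tY_\tau)^\gamma]\le C\eta^\gamma$ by Lemma \ref{Lkill}(a). We conclude by letting $t\to0$, then $\eta\to0$, then $\eps\to0$.
\end{proof}

\subsection{Control of the martingale terms}

Fix $K>1$ and a sequence $\eta_n\to0$. Consider the $\G$-event
\[
E_n:=\Omega_n\cap\{n/(KL)\le m_0\le Kn/L\}\cap\{|m_0\sW/s-1|\le\eta_n\}.
\]
By \eqref{m0}, if $\eta_n$ decreases slowly enough, then $\liminf_n\Pb^*(E_n)\to1$ as $K\to\infty$. Since $\P^*$ has a bounded density with respect to $\P$, it suffices to prove our estimates under $\P(\cdot\,|\,\G)$, uniformly on $E_n$. Constants may now depend on $K$. Note that $\sW\le C/L$ on $E_n$, and that $\#\Gr\le CbL/\sqrt h$.

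We use the blocks of excursions $(0,m]$ and $(m,m+d]$ for $m\in\Gr$, as well as $(m_0,2m_0]$ and $(0,2m_0]$. By Lemma \ref{Linner}, with probability tending to one, the quantity $\Err$ is at most $nL^{-10}$ for all these blocks. We work on this $\G'$-event. On $\dI$ we have $\mu_x\le L^{30/\beta}$. So \eqref{line} gives, for each of these blocks, if $m$ denotes its length,
\begin{equation}\label{mass}
\sum_{x\in\dI}N_x=m\sW+O(sL^{-6}),\qquad \sum_{x\in\dI}N_x(1+\log N_x)\le Csh .
\end{equation}
From now on $M:=bs$, and $\cT_M$ refers to the forest outside $\I$. The mass of this forest is at most $3s$. So, with probability at least $1-3/b$,
\begin{equation}\label{nobig}
N_x^{2m_0}\le M\quad\text{for all }x\notin\I .
\end{equation}
On this event, the sums outside $\I$ may be restricted to $\cT_M$, for each of our blocks.

For a given block, let $\B$ be the set of $x\notin\I$ whose ancestral line in the forest, $x$ included, has all its types at least $2$. Let $\Y$ be the set of vertices where the type equals $1$ for the first time along such a line. Every visited vertex outside $\I$ belongs either to $\B$ or to a subtree rooted in $\Y$. By \eqref{mto}, Lemma \ref{Lkill}(d) and \eqref{mass},
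\begin{equation}\label{block}
\E\Big[\sum_{x\in\B\cap\cT_M}N_x(N_x/M)^{\eps_0}\,\Big|\,\G'\Big]\le\frac{Csh}L .
\end{equation}
Write $\M^m(\varphi):=\sum_{x\notin\I}\Delta_x(\varphi)$ for the block $(0,m]$.

\begin{lemm}\label{Lgrid}
If $\|\varphi\|_M\le Cb$, then $\max_{m\in\Gr}|\M^m(\varphi)|=o_P(s\sqrt h)$. Moreover, for any $\G$-measurable choice of $m\in\Gr$, $\M^m(\varphi)-\M^{m_0}(\varphi)=o_P(s)$.
\end{lemm}

\begin{proof}
Take $m'<m$ in $\Gr$, and write $N=N^m$ and $N'=N^{m'}$. Define $\B$, $\Y$ and $\cT_M$ from $N$. The terms of $\M^m(\varphi)$ and $\M^{m'}(\varphi)$ at $x$ agree when $N_x=N'_x$. On \eqref{nobig}, the difference is therefore a sum $\Sigma$ of centered terms over the predictable set $J:=\{x\in\cT_M:N_x\ne N_x'\}$. Since $N'\le N$, \eqref{vbe} and \eqref{onevertex} give
\[
\E[|\Sigma|^p\,|\,\G']\le Cb^pM^{p-1}\,\E\Big[\sum_{x\in J}N_x(N_x/M)^{\eps_0}\,\Big|\,\G'\Big].
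\]
The part of the last sum in $\B$ is bounded by \eqref{block}. The rest lies in the subtrees rooted at those $y\in\Y$ for which $N_y'=0$. Each of these subtrees contributes at most $C$ in mean, by Lemma \ref{Lkill}(a). Their number is $\sum_\Y(N_y-N_y')$. The generation sums of $N-N'$, stopped on $\Y$, form a non-negative martingale. So this number has mean at most $\sum_{\dI}(N_x-N'_x)$, which is at most $Cbs/L$ by \eqref{mass}. Altogether,
\[
\E[|\Sigma|^p\,|\,\G']\le Cb^{2p}s^ph/L .
\]
This proves the second claim. By a union bound, the probability that \eqref{nobig} holds and $\max_\Gr|\M^m(\varphi)-\M^{m_0}(\varphi)|>\eps s\sqrt h$ is at most $C_\eps b^{2p+1}h^{(1-p)/2}$, which tends to $0$. Finally, $\M^{m_0}(\varphi)=O_P(b^2s)$ by Lemma \ref{Lmart}.
\end{proof}

\subsection{The quenched stable limit: proof of (i)}

Let $\varphi_1:=\log(s/\cdot)$, so that $\|\varphi_1\|_M\le Cb$, and define
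\[
Z_n:=\M^{m_0}(\varphi_1)/s .
\]
We mark by $(1)$ and $(2)$ the quantities computed from the blocks $(0,m_0]$ and $(m_0,2m_0]$. Under $\Pe$, the variables $Z_n^{(1)}=Z_n$ and $Z_n^{(2)}$ are independent and have the same law.

Define $\B$ and $\Y$ from the block $(0,2m_0]$. Each vertex of $\Y$ is entered only once. So $\Y$ is the disjoint union of the sets $\Y^{(i)}:=\{y\in\Y:N_y^{(i)}=1\}$, $i=1,2$. For $y\in\Y$, put $\A_y:=\sum_{x\ge y}N_x^{2m_0}f_1(N_x^{2m_0})$. Telescoping gives
\[
\#\Y^{(i)}=\sum_{x\in\dI}N_x^{(i)}+\sum_{x\in\B}\Delta_x^{(i)}(1),\qquad
sZ_n^{(i)}=\sum_{x\in\B}\Delta_x^{(i)}(\varphi_1)+\sum_{y\in\Y^{(i)}}(\A_y-\log s).
\]
The sums over $\B$ are $o_P(s)$, by \eqref{vbe}, \eqref{onevertex}, \eqref{nobig} and \eqref{block}. In particular $\#\Y^{(i)}=s(1+o_P(1))$.

Given $(\xi_x)_{x\in\I\cup\B}$, the variables $\A_y$, $y\in\Y$, are independent copies of $\A^1$. By Lemma \ref{Ltail}, if $k/s\to1$ and $\theta>0$,
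\[
\E\big[e^{-\theta(\A^1-\log s)/s}\big]^k=\exp\Big(\frac ks\,\theta\big(\log\theta-c_D+o(1)\big)\Big)\longrightarrow E\big[e^{-\theta(\bZ+c_D)}\big].
\]
Hence $(Z_n^{(1)},Z_n^{(2)})$ converges in law to a pair of independent copies of $\bZ+c_D$. Now $\Ee[F(Z_n)]^2=\Ee[F(Z_n^{(1)})F(Z_n^{(2)})]$. So the first two moments of $\Ee[F(Z_n)]$ converge to $E[F(\bZ+c_D)]$ and to its square. This proves (i).

\subsection{Range and elapsed time: proofs of (ii) and (iii)}

Let $A^m(f):=\sum_{x\notin\I}N_x^mf(N_x^m)$, and set
\[
\varphi_0:=G_M(f_g-\rho f_1),\qquad \varphi_2:=\varphi_1^2,\qquad \varphi_3:=G_M(f_2-\kappa f_1).
\]
We have $\varphi_1-P\varphi_1=f_1$ and $\varphi_2-P\varphi_2=2(\log s)f_1-\sigma^2-f_2$. By Lemma \ref{Lpoisson}(a), $\varphi_3$ is bounded uniformly in $n$, and $L\varphi_0$, $\varphi_2$, $\varphi_3$ have $\|\cdot\|_M$-norm at most $Cb$. Recall that $T^m=2A^m(1)+2\sum_\I N_x^m$. Also $\sum_\I g(\Loc_x)\le C\,\Err(m)$, by subadditivity of $k^{1-\beta}$. On \eqref{nobig}, \eqref{tele} and \eqref{line} give, for all $m\in\Gr$,
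\begin{align}
A^m(f_1)&=\Phi_1(m)+\M^m(\varphi_1)+O(sL^{-6}),\label{id1}\\
(2\log s-\kappa)A^m(f_1)-\tfrac{\sigma^2}2T^m&=\Phi_2(m)+\M^m(\varphi_2+\varphi_3)+O(s),\label{id2}\\
\Ran_{T^m}(g)-\rho A^m(f_1)&=\sum_{x\in\dI}N_x^m\varphi_0(N_x^m)+\M^m(\varphi_0)+\sum_{x\notin\I}\Delta_x^g+O(sL^{-6}).\label{id3}
\end{align}
Uniformly on $\Gr$, $\M^m(\varphi_0)=o_P(s\sqrt h/L)$ by Lemma \ref{Lgrid}, and the last sum in \eqref{id3} is $O_P(n^{1-\beta/2})$ by Lemma \ref{Lmart}.

It remains to treat the sum over $\dI$ in \eqref{id3}. Apply Lemma \ref{Lpoisson}(b) to $f_g-\rho f_1$. With the Lipschitz function $\mathsf v$ and the constant $c_M$ given there, define
\[
B_n:=\sum_{x\in\dI}\Big(\mathsf v\big(m_0e^{-V(x)}\big)-c_M\,m_0e^{-V(x)}\Big).
\]
By \eqref{Gfine} and \eqref{mass}, uniformly on $\Gr$,
\[
\sum_{x\in\dI}N_x^m\varphi_0(N_x^m)=\sum_{x\in\dI}\big(\mathsf v(N_x^m)-c_MN_x^m\big)+o(sh/L)=B_n+o(sh/L).
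\]
The second equality holds because $\sum_{\dI}|N_x^m-m_0e^{-V(x)}|\le\Err(m)+bs\sW\le Cbs/L$. Next, $\mathsf v(k)/k$ and $c_M$ have the same limit. So for each $\eps>0$ and large $n$, $|\mathsf v(k)-c_Mk|\le\eps k+C_\eps k^{1-\beta}$ for all integers $k\ge0$. The last display then gives $B_n=o(s)$. We have proved that
\[
\max_{m\in\Gr}\big|\Ran_{T^m}(g)-B_n-\rho A^m(f_1)\big|=o_P(sh/L).
\]
Property (ii) now follows from \eqref{id1} and Lemma \ref{Lgrid}. Property (iii) follows from \eqref{id2} and Lemma \ref{Lgrid}.

\subsection{The increments between grid points: proof of (iv)}

Let $N$ denote the counts of the block $(m,m+d]$. By \eqref{Hg}, $g(i+j)-g(i)\le Cj^{1-\beta}$. Hence
\[
\Ran_{T^{m+d}}(g)-\Ran_{T^m}(g)\le C\sum_xN_x^{1-\beta}.
\]
The vertices of $\I$ contribute at most $nL^{-10}\le d$ to this sum. By \eqref{mass}, the forest outside $\I$ has mass at most $Cd/L$. Let $\varphi:=G_df$ with $f(k)=k^{-\beta}$. By Lemma \ref{Lpoisson}(a), $|\varphi|\le CL$ and $\|\varphi\|_d\le C$. By Lemma \ref{Lmart} at level $d$, with probability at least $1-C/L$, no type of the forest exceeds $d$ and $|\sum_{x\notin\I}\Delta_x(\varphi)|\le d$. In that case \eqref{tele} gives $\sum_{x\notin\I}N_x^{1-\beta}\le Cd$. Since $\#\Gr=o(L)$ and $d=o(sh/L)$, a union bound proves (iv). \hfill$\square$

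\section{Technical estimates for the one-dimensional chains}\label{s4}

\subsection{One step of the chain}

Call $f$ \emph{regular} if $|kf(k)-(k-1)f(k-1)|\le Ck^{-\beta}$ for all $k\ge1$. A regular function is $O(k^{-\beta})$. Under $\P_k$ we realize $Y_1$ as $1+\Poi(e^{-S_1}\Gamma_{k+1})$, and we put $\zeta:=e^{S_1}Y_1/k$. Since $\E[1/(1+\Poi(t))]<1/t$ and $\E[1/\Gamma_{k+1}]=1/k$,
\begin{equation}\label{step}
\E_k[\zeta^{-1}\,|\,S_1]<1,\qquad \E_k[\zeta\,|\,S_1]=1+\frac{1+e^{S_1}}k .
\end{equation}

\begin{lemm}\label{Lstep}
We have $\E_k[\log^2\zeta]\le Ck^{-\gamma}$, $f_1>0$ and $f_2(k)=O(k^{-\beta})$. The functions $f_1$ and $f_g$ are regular.
\end{lemm}

\begin{proof}
We have $\gamma^2\log^2\zeta\le\zeta^\gamma+\zeta^{-\gamma}-2$. By Jensen's inequality and \eqref{step}, the mean of the right-hand side is at most $\E[((1+e^{S_1})/k)^\gamma]\le Ck^{-\gamma}$. As $\E S_1=0$, $f_1(k)=\E_k[\log\zeta]$. This is $O(k^{-\gamma/2})$, and it is positive by \eqref{step} and Jensen's inequality. Next,
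\[
f_2(k)=2f_1(k)\log k+\E_k[\log^2\zeta-2S_1\log\zeta]=O(k^{-\beta}).
\]

Let $w(t):=\E[\log(1+\Poi(t))]$. Then $w'(t)=\E[\log(1+\frac1{1+\Poi(t)})]$ lies between $1/(t+2)$ and $1/t$. Integrating by parts against the Gamma density,
\[
P\log(k+1)-P\log(k)=\E\big[e^{-S_1}w'(e^{-S_1}\Gamma_{k+2})\big].
\]
This is at most $1/(k+1)$, and at least $\E[1/(k+2+2e^{S_1})]\ge k^{-1}(1-Ck^{-\gamma})$. Hence $f_1(k+1)-f_1(k)=O(k^{-1-\gamma})$, and $f_1$ is regular.

Finally, $kf_g(k)=\E[g(\Loc_e^{T^k})]$. We have $\Loc_e^{T^k}\ge k$, and one more excursion increases this local time by $2$ in mean. So $f_g$ is regular by \eqref{Hg}.
\end{proof}

\subsection{Killed chains and the Poisson equation}

Let $\vartheta:=\inf\{j\ge0:Y_j=1\}$.

\begin{lemm}\label{Lkill}
Let $\eps>0$, $M\ge2$ and $1\le k\le M$.
\begin{enumerate}
\item[(a)] $\E_k\sum_{j<\tau_M}(Y_j/M)^\eps+\E_k[(Y_{\tau_M}/M)^\gamma]\le C_\eps$. The same bound holds for the chains $ze^{S_j}$ and $ze^{-S_j}$, for all reals $0<z\le M$.
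\item[(b)] $\E_k[\tau_M]\le C\log^2M$.
\item[(c)] $Y$ is recurrent, and $\sup_{i\ge1}\E_i\sum_{j<\vartheta}Y_j^{-\eps}<\infty$.
\item[(d)] $\P_k(\tau_M<\vartheta)+\E_k\sum_{j<\tau_M\wedge\vartheta}(Y_j/M)^\eps\le C_\eps(1+\log k)/\log M$.
\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $\eps<\beta$.

(a) By \eqref{step} and Jensen's inequality, $\E_i[Y_1^\eps]\ge i^\eps\,\E[e^{-\eps S_1}]\ge(1+c)i^\eps$ and $\E_i[Y_1^\gamma]\le Ci^\gamma$ for every $i$. Let $\tau:=\tau_M\wedge l$ with $l\ge1$, and $\Sigma:=\E_k\sum_{j<\tau}(Y_j/M)^\eps$. The first inequality gives $c\Sigma\le\E_k[(Y_\tau/M)^\eps]$. The second gives
\[
\E_k[(Y_\tau/M)^\gamma]\le\E_k\sum_{j<\tau}(Y_{j+1}/M)^\gamma\le C\Sigma .
\]
Hence $c\Sigma\le(C\Sigma)^{\eps/\gamma}$, so $\Sigma\le C_\eps$. Now let $l\to\infty$. The chains $ze^{\pm S_j}$ satisfy the same two inequalities.

(b) By Lemma \ref{Lstep}, for $a$ large the function $w:=\log^2+a\log$ satisfies $Pw-w=\sigma^2+f_2+af_1\ge\sigma^2/2$. Apply optional stopping and (a).

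(c) Since $\zeta\to1$ in probability, Fatou's lemma gives $\liminf_ii^\eps\E_i[Y_1^{-\eps}]\ge\E[e^{\eps S_1}]>1$. Thus $\E_i[Y_1^{-\eps}]\ge(1+c)i^{-\eps}$ outside a finite set $J$. As $f_1=O(i^{-\beta})$, the function $\log i+1-i^{-\eps}$ is superharmonic for large $i$. It tends to infinity, so the irreducible chain $Y$ is recurrent. The same inequality shows that, from any starting point, the sum of $Y_j^{-\eps}$ before entering $J$ has mean at most $1/c$. At each visit to $J$, the chain jumps to $1$ with probability bounded below. This proves (c).

(d) By (c), $\E_k[\log Y_{\tau_M\wedge\vartheta}]=\log k+\E_k\sum_{j<\tau_M\wedge\vartheta}f_1(Y_j)\le\log k+C$. This bounds the probability. Split the sum at the first time $Y$ exceeds $\sqrt M$. By (b), the first part has mean at most $CM^{-\eps/2}\log^2M$. By (a), the second part has mean at most $C_\eps\P_k(\tau_{\sqrt M}<\vartheta)$, which is at most $C_\eps(1+\log k)/\log M$.
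\end{proof}

We normalize $\varpi$ by $\varpi(\{1\})=1$, so that $\varpi(f)$ is the expected sum of $f$ over an excursion of $Y$ from $1$. By (c), it is finite whenever $f=O(k^{-\beta})$.

\begin{lemm}\label{Lpoisson}
Let $f(k)=O(k^{-\beta})$.
\begin{enumerate}
\item[(a)] We have $|G_Mf|\le C\ell_M$. If $\varpi(f)=0$, then $|G_Mf|\le C\ell_M/\log M$.
\item[(b)] Assume that \eqref{H2} holds, that $f$ is regular and that $\varpi(f)=0$. There are a Lipschitz function $\mathsf v$ on $[0,\infty)$ with $\mathsf v(0)=0$, and constants $c_M$, such that $\mathsf v(k)/k$ and $c_M$ have the same finite limit at infinity. Moreover, as $M\to\infty$, uniformly in $k\le M$,
\begin{equation}\label{Gfine}
G_Mf(k)=\frac{\mathsf v(k)}k-c_M+o\Big(\frac{1+\log k}{\log M}\Big).
\end{equation}
\end{enumerate}
\end{lemm}

\begin{proof}
(a) Suppose first that $\varpi(f)=0$, and let $v(k):=\E_k\sum_{j<\vartheta}f(Y_j)$. This function is bounded and $v(1)=0$. It satisfies $v-Pv=f$ everywhere; at $k=1$ this is the condition $\varpi(f)=0$. Hence
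\begin{equation}\label{Gv}
G_Mf(k)=v(k)-\E_k[v(Y_{\tau_M})],
\end{equation}
which is bounded uniformly in $k$ and $M$. Let $\tau'$ be the first time $Y_j\le\sqrt M$. Since $\log Y_j$ is a submartingale, Lemma \ref{Lkill}(a) gives
\[
\log k\le\E_k[\log Y_{\tau'\wedge\tau_M}]\le\Big(1-\frac12\P_k(\tau'<\tau_M)\Big)\log M+C .
\]
So $\P_k(\tau'<\tau_M)\le C\ell_M(k)/\log M$. By Lemma \ref{Lkill}(b), the sum of $|f(Y_j)|$ before $\tau'\wedge\tau_M$ has mean $O(M^{-\beta/2}\log^2M)$. The Markov property at $\tau'$ now gives $|G_Mf|\le C\ell_M/\log M$. For general $f$, subtract a multiple of $f_1$, and note that $G_Mf_1(k)=\E_k[\log(Y_{\tau_M}/k)]\le C\ell_M(k)$.

(b) Let $\mathsf v$ be the piecewise linear interpolation of $k\mapsto kv(k)$. We first show that it is Lipschitz. Fix $k\ge1$, and write $F(i):=if(i)$, $N:=N^{k+1}$ and $N':=N^k$. Let $J:=\{x:N_y\ge2\text{ for all }y\le x\}$. By \eqref{mto}, $\mathsf v(k+1)=\E\sum_JF(N_x)$. We have $v-Pv=f$, and $\mathsf v(N_x')=0$ whenever $N_x\le1$. By induction on $j$,
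\[
\mathsf v(k)=\E\Big[\sum_{x\in J,\,|x|<j}F(N_x')+\sum_{x\in J,\,|x|=j}\mathsf v(N_x')\Big].
\]
The last sum has mean $O(k\,\P_{k+1}(\vartheta>j))$, which vanishes as $j\to\infty$. The first sum is dominated by $C\sum_JN_x^{1-\beta}$, which is integrable by Lemma \ref{Lkill}(c). Thus $\mathsf v(k)=\E\sum_JF(N_x')$.

By regularity, $|F(N_x)-F(N_x')|\le C(N_x-N_x')N_x^{-\beta}$. The $k+1$ excursions are exchangeable, so the mean of $N_x-N_x'$ given $(N_y)_y$ is $N_x/(k+1)$. Therefore
\[
|\mathsf v(k+1)-\mathsf v(k)|\le\frac C{k+1}\,\E\sum_{x\in J}N_x^{1-\beta}=C\,\E_{k+1}\sum_{j<\vartheta}Y_j^{-\beta}\le C .
\]

Next we show that $v$ converges. The function $w(y):=e^{-y}\mathsf v(e^y)$ is bounded and Lipschitz on $\mathbb R$, and $w(\log k)=v(k)$. Recall that $\log Y_1=\log k-S_1+\log\zeta$. The equation $v-Pv=f$ at $k=\lceil e^y\rceil$ and Lemma \ref{Lstep} give
\[
|w(y)-\E[w(y-S_1)]|\le Ce^{-\beta y},\qquad y\ge0 .
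\]
For $y\ge B\ge0$, let $\tau$ be the first time $y-S_j<B$. Summing these errors up to $\tau$ with Lemma \ref{Lkill}(a), we get $|w(y)-\E[w(y-S_\tau)]|\le Ce^{-\beta B}$. By \eqref{H2}, the ladder heights of $S$ are non-arithmetic, and they have finite mean. By the renewal theorem \cite{Fe}, $y-S_\tau$ converges in law as $y\to\infty$. So the oscillation of $w$ at infinity is at most $Ce^{-\beta B}$ for every $B$, and $v$ has a limit.

Finally, put $c_M:=\E_1[v(Y_{\tau_M})]$, which has the same limit. By the Markov property at $\vartheta$,
\[
\big|\E_k[v(Y_{\tau_M})]-c_M\big|\le\P_k(\tau_M<\vartheta)\sup_{i,i'>M}|v(i)-v(i')| .
\]
With \eqref{Gv} and Lemma \ref{Lkill}(d), this proves \eqref{Gfine}.
\end{proof}

\section*{Notations}

\begin{tabular}{ll}
$D$, $Q$, $\Xi$, $\bZ$ & limit variables (Section \ref{s11})\\
$S$, $Y$, $P$, $\varpi$ & the two chains, kernel and invariant measure of $Y$ (Section \ref{s12})\\
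$f_1$, $f_2$, $f_g$, $\rho$, $\kappa$, $\lambda_g$, $c_0$ & functions and constants in the theorems (Section \ref{s12})\\
$T^m$, $N_x^m$ & return times and edge local times (Section \ref{s12})\\
$L$, $h$, $b$, $r$, $s$, $d$, $m_0$, $\Gr$ & scales and grid (Section \ref{s13})\\
$\I$, $\dI$, $\sW$, $\sD$, $\sQ$ & low-potential region and associated sums (Sections \ref{s13}, \ref{s21})\\
$\Delta_x$, $G_M$, $\ell_M$, $\|\cdot\|_M$, $\cT_M$ & martingale increments and truncation at level $M$ (Section \ref{s21})
\end{tabular}

\end{document}
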